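\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Prob}{\mathbf{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\sbar}{\overline{\sigma}}
\DeclareMathOperator{\Nm}{N}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dist}{dist}
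\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\Aut}{Aut}

\begin{document}
\title{Counting Norm Forms by Discriminant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove an asymptotic formula for the number of classes of primitive norm forms in $k$ variables, attached to a fixed number field of degree $n$, with nonzero discriminant of absolute value at most $X$. It holds for every $k\geq2$ and every field whose degree is large in terms of $k$, and also when $n-k\geq 2$ is fixed and $n$ is large. For these forms, it replaces the finiteness theorem of Evertse and Gy\H{o}ry by an exact rate of growth. The leading constant contains an integral of Koba-Nielsen type over the moduli space of $n$ hyperplanes in $\mathbb{P}^{k-1}$, and the zero sets of the forms are equidistributed in that space. The proof uses resolution of singularities, the geometry of numbers and the Subspace Theorem.
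\end{abstract}
\maketitle

\section{Introduction}

The classification of integral forms by their discriminant goes back to Lagrange, Gauss and Hermite. Birch and Merriman \cite{BM} proved that the binary forms of given degree and given nonzero discriminant lie in finitely many classes. Evertse and Gy\H{o}ry made this effective \cite{EG1}, and extended it to decomposable forms in any number of variables with a prescribed splitting field \cite{EG2}. These theorems raise the problem of finding how fast the number of classes grows with the discriminant. In this article we solve this problem for irreducible decomposable forms, that is, norm forms, whose degree is large and whose linear factors are in general position.

\smallskip
Let $K$ be a number field of degree $n\geq5$, with discriminant $d_K$ and zeta function $\zeta_K$. Fix $2\leq k\leq n-2$, and set $b:=\binom{n}{k}$. A \textit{norm form} over $K$ is a form $F\in\Z[X_1,\ldots,X_k]$ which is a rational multiple of $\Nm_{K/\Q}(\alpha_1X_1+\cdots+\alpha_kX_k)$, with $\alpha_j\in K$. Writing $F=L_1\cdots L_n$ with complex linear forms $L_i$, its \textit{discriminant} is the integer
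\[
D(F):=\prod_{i_1<\cdots<i_k}\det(L_{i_1},\ldots,L_{i_k})^2 .
\]
Two forms $F,G$ are in the same \textit{class} if $G=\pm F\circ\gamma$ for some $\gamma\in\mathrm{GL}_k(\Z)$. We denote by $N_{K,k}(X)$ the number of classes of primitive norm forms over $K$ with $0<|D(F)|\leq X$.

We show that, if $n$ is large in terms of $\min(k,n-k)$, then
\begin{equation}\label{main}
N_{K,k}(X)\sim\frac{c_{K,k}\,Z_{K,k}}{\#\Aut(K)}\;X^{n/(2b)}\qquad\text{as }X\rightarrow\infty,
\end{equation}
see Theorem \ref{ThmC}. Here
\begin{equation}\label{constant}
c_{K,k}:=\frac{\zeta(2)\cdots\zeta(k)\operatorname{Res}_{s=1}\zeta_K(s)}{\zeta_K(k)\,|d_K|^{(k-1)/2}},
\qquad
Z_{K,k}:=\int_{\cX}\ \prod_{\#I=k}|p_I(y)|^{-n/b}\,|dy|,
\end{equation}
where $\cX$ is a real moduli space of arrangements of $n$ hyperplanes in $\mathbb{P}^{k-1}$, depending only on the signature of $K$, and the $p_I$ are the Pl\"ucker coordinates. The arrangements $\{F=0\}$ become equidistributed in $\cX$ for the measure in (\ref{constant}). No hypothesis is made on the Galois group or on the signature.

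The space $\cX$ is not compact, and the proof has two corresponding parts. First, the integral $Z_{K,k}$ converges. We establish this for all $k$ and $n$ by resolution of singularities, see Theorem \ref{ThmA}. Second, only a small proportion of the classes lie far out in $\cX$, see Theorem \ref{ThmB}. This is the main difficulty: a form whose linear factors are nearly dependent can have large coefficients and a small discriminant.

\section{Discussion of the results}

\subsection{Earlier work}

For $k\geq3$ the closest result we know is the finiteness theorem in \cite{EG2}, and we are not aware of an earlier determination of the order of magnitude of $N_{K,k}(X)$ for $3\leq k\leq n-2$. For $k=2$, B\'erczes, Evertse and Gy\H{o}ry \cite{BEG} proved that there are $O(c^{2/(n(n-1))+\epsilon})$ classes of discriminant $c^2d_K$, and that this exponent is optimal for individual $c$. Summing over $c$ gives an exponent of $X$ larger than $\frac12$, whereas the exponent in (\ref{main}) is then $\frac{1}{n-1}$.

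A similar obstacle, a noncompact region of finite volume, appears in Thunder's work on decomposable form inequalities \cite{Th}. There the form is fixed and its argument varies. It also appears in counting elliptic curves by discriminant, see \cite{CK} for recent work.

Our count in compact parts of $\cX$ is a version of Schmidt's results on sublattices \cite{S1}, \cite{S2}. The normalization in Lemma \ref{reduction} is the radial isotropic position of Barthe and Forster \cite{Ba}, \cite{Fo}, see also \cite{St}. The use of Roth's theorem and the three-term Pl\"ucker relation to bound a height by a discriminant, as in Lemma \ref{roth}, is due for binary forms to Evertse \cite{Ev}.

\subsection{Koba-Nielsen integrals}

For $k=2$ and $K$ totally real,
\[
Z_{K,2}=\int_{\R^{n-3}}\prod_i|y_i|^s|1-y_i|^s\prod_{i<j}|y_i-y_j|^s\,dy,\qquad s=-\frac{2}{n-1},
\]
is a Koba-Nielsen integral. Bocardo-Gaspar, Veys and Z\'u\~niga-Galindo \cite{BVZ} proved that it converges for $-\frac{2}{n-2}<s<-\frac2n$, by reducing it to monomial integrals on an explicit resolution. We use the same reduction. For general $k$ we have no explicit resolution, and we control the exponents of an arbitrary one through the spectrum of the Johnson graph. Integrals of products of powers of Pl\"ucker coordinates over the totally positive configurations are studied in \cite{AHL}.

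\subsection{Limitations}

The proof requires $n\geq n_0(\min(k,n-k))$, where one can take $n_0(k)=k^{Ck^2}$ with an absolute constant $C$. For the remaining degrees we prove only the lower bound contained in (\ref{main}). The Subspace Theorem makes the rate of convergence ineffective. We do not treat reducible forms, nor forms having $k$ linearly dependent factors.

\section{Resolution of Singularities, the Subspace Theorem and Lattice Points}

By Hironaka's theorem \cite{Hi}, a smooth affine variety $Y$ over $\R$ is the complement of a simple normal crossings divisor in a smooth projective variety $\overline{Y}$ over $\R$. This gives the following standard criterion, cf. \cite[Section 3]{BVZ}.

\begin{lemma}\label{monomial}
Let $\theta$ be a nowhere vanishing regular section of the $b$-th power of the canonical bundle of $Y_{\CC}$. If $a_E:=1+\frac1b\ord_E\theta$ is positive for every component $E$ of $\overline{Y}_{\CC}\smallsetminus Y_{\CC}$, then $\int_{Y(\R)}|\theta|^{1/b}<\infty$.
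\end{lemma}

\begin{proof}
Near a point of the compact set $\overline{Y}(\R)$, choose holomorphic coordinates that are permuted by conjugation and in which the boundary components are coordinate hyperplanes. The integral near that point is bounded by a product of integrals $\int_{-1}^1|x|^{a-1}dx$ and $\int_{|z|<1}|z|^{a+a'-2}|dz\wedge d\overline z|$, with $a,a'>0$.
\end{proof}

We need the following version of the Subspace Theorem, see also \cite{CZ}. Absolute values are normalized so that $\hgt(x)=\sum_v\log\|x\|_v$ is the absolute logarithmic height, where $\|\cdot\|_v$ is the maximum norm.

\begin{theorem}[{Evertse and Ferretti, \cite[Theorem 1.1]{EF}}]\label{EF}
Let $L$ be a number field, $S$ a finite set of places of $L$, and $Y\subset\mathbb{P}^N$ a geometrically irreducible closed subvariety over $L$ of dimension $d\geq1$. For $v\in S$, let $f_{0,v},\ldots,f_{d,v}$ be linear forms over $L$ without a common zero on $Y$. For each $\delta>0$, the points $x\in Y(L)$ satisfying
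\[
\sum_{v\in S}\sum_{l=0}^{d}\log\frac{\|x\|_v}{|f_{l,v}(x)|_v}\geq(d+1+\delta)\hgt(x)
\]
are not Zariski dense in $Y$.
\end{theorem}

\begin{lemma}\label{subspace}
Let $L\subset\CC$ be a finite Galois extension of $\Q$, and let $Y\subset\mathbb{P}^N$ be a closed subvariety of dimension at most $d$. For a nonzero vector $x$ of integers of $L$, let $\mu^+$ and $\mu^-$ be the means, over $g\in\operatorname{Gal}(L/\Q)$, of $\log\max_l|gx_l|$ and $\log\min_{x_l\neq0}|gx_l|$, respectively. If $x$ represents a point of $Y$, then
\[
\mu^+-\mu^-\leq\left(d+\tfrac32\right)\mu^++O_{L,Y}(1).
\]
\end{lemma}

\begin{proof}
We have $0\leq\hgt(x)\leq\mu^+$, and
\[
\mu^+-\mu^-=\sum_{v\mid\infty}\log\frac{\|x\|_v}{\min_{x_l\neq0}|x_l|_v}
\]
depends only on the projective point. Suppose that $\mu^+-\mu^--(d+\frac32)\hgt(x)$ tends to infinity along a sequence of points, which we may take to be distinct. After passing to a subsequence, the minimum at each $v$ is attained at a fixed coordinate $l(v)$. We may also assume that the Zariski closure $Y'$ of the sequence is minimal among the closures of its infinite subsequences. Then $Y'$ is defined over $L$, is geometrically irreducible of positive dimension, and every infinite subsequence is dense in it.

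The form $f_{0,v}=x_{l(v)}$ does not vanish identically on $Y'$. Complete it by $\dim Y'$ general linear forms, whose contributions to the sum in Theorem \ref{EF} are bounded below. All but finitely many points of the sequence then satisfy the inequality of that theorem for $Y'$ and $\delta=\frac12$, a contradiction.
\end{proof}

From now on, implied constants may depend on $K$. Let $\OO$ be the ring of integers of $K$. We write $x\mapsto x^{(i)}$, $1\leq i\leq n$, for the embeddings of $K$ in $\CC$, and use them to view $K_{\R}=K\otimes\R$ as a real subspace of $\CC^n$.

\begin{lemma}\label{lattice}
Let $1\leq r\leq n$, and let $\cK\subset\cK'$ be symmetric convex bodies in $K_{\R}^r$. Assume that $\cK$ is stable under multiplication by every $x\in K_{\R}$ with $\max_i|x^{(i)}|\leq1$, and that it contains $r$ points of $\OO^r$ which are independent over $K$. Then $\#(\cK'\cap\OO^r)\ll\vol(\cK')$.
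\end{lemma}

\begin{proof}
Multiplying the $r$ points by an integral basis of $K$ gives $nr$ independent lattice points in a bounded dilate of $\cK$. Hence a further bounded dilate contains a fundamental domain for $\OO^r$. Its translates by the points of $\cK'\cap\OO^r$ are disjoint and lie in a bounded dilate of $\cK'$.
\end{proof}

\section{Modules and Integrals of Koba-Nielsen Type}

For a complex $k\times n$ matrix, we denote by $p_I$ the minor with columns in a $k$-subset $I$ of $\{1,\ldots,n\}$, and we set $\Pi:=\prod_I|p_I|^{1/b}$.

\begin{definition}
A \textit{module} is a subgroup $M=\Z\alpha_1+\cdots+\Z\alpha_k$ of $K$ such that all the minors $p_I$ of $(\alpha_j^{(i)})$ are nonzero. Its \textit{class} is $\{xM;\ x\in K^\times\}$, and its \textit{height} is
\[
H(M):=\Pi(M)^n/\Nm(\OO M)^k .
\]
\end{definition}

The height depends only on the class. By Gauss's lemma, the form $F_M:=\Nm_{K/\Q}(\sum_j\alpha_jX_j)/\Nm(\OO M)$ is integral and primitive. Each index belongs to $kb/n$ sets $I$, and therefore
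\begin{equation}\label{DH}
|D(F_M)|=H(M)^{2b/n}.
\end{equation}
In particular $H(M)\geq1$.

Let $X(k,n)$ be the quotient, by the torus $(\CC^\times)^n/\CC^\times$, of the part of the complex Grassmannian where no $p_I$ vanishes. The action is free. Each point of $X(k,n)$ is represented by a unique matrix $(1_k\,|\,x)$ in which the first row and the first column of $x$ consist of ones. The other entries $y$ of $x$ are coordinates on $X(k,n)$, which is smooth and affine, with coordinate ring generated by the $p_I^{\pm1}$.

Let $G^\circ$ be the set of $k$-dimensional real subspaces of $K_{\R}$ with no vanishing $p_I$. We set $T:=K_{\R}^\times/\R^\times$ and $\cX:=G^\circ/T$. Then $\cX$ is an open subset of the real locus of $X(k,n)$, for the real structure defined by $K_{\R}$. The \textit{shape} of a module $M$ is the image of $\R M$ in $\cX$.

In the coordinates above we define the densities
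\[
\mu:=\Pi^{-n}|dx|\quad\text{on }G^\circ,\qquad\nu:=\Pi^{-n}|dy|\quad\text{on }\cX,
\]
where $dx$ and $dy$ are the exterior products of the differentials of the coordinates. The canonical bundle of the Grassmannian is $\mathcal{O}(-n)$. More precisely, $dx\otimes p_J^n$ is independent of the chart $p_J\neq0$ up to sign, and $g\in\mathrm{GL}_n(\CC)$ multiplies it by $(\det g)^k$. Hence $\mu$ is $T$-invariant and has the same expression in every chart. Writing $x_{ai}=y_{ai}t_i/t_a$ shows that $\mu$ is locally the product of $\nu$ and the Haar density $|\bigwedge_{i\geq2}d\log(t_i/t_1)|$ of $T$. For the same reason $\theta:=(dy)^{\otimes b}/\prod_Ip_I^n$ is independent of the chart up to sign. We have $\nu=|\theta|^{1/b}$ and $Z_{K,k}=\nu(\cX)$.

\begin{theorem}\label{ThmA}
For all $2\leq k\leq n-2$ we have $0<Z_{K,k}<\infty$.
\end{theorem}

\begin{proof}
Positivity is clear. We apply Lemma \ref{monomial}. Let $E$ be a boundary component, put $o_I:=\ord_Ep_I(y)$, and let $\overline{o}$ be the mean of the $o_I$. Write $J'\sim J$ if $\#(J\cap J')=k-1$. In the chart attached to $J$, the entries of $x$ are the $\pm p_{J'}/p_J$ with $J'\sim J$. If $y^J$ denotes the corresponding coordinates on $X(k,n)$, then
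\[
\theta=\pm\Big(\bigwedge d\log y^J\Big)^{\otimes b}\cdot\Big(p_J^{\,n}\prod_{J'\sim J}\frac{p_{J'}}{p_J}\Big)^{b}\prod_Ip_I^{-n}.
\]
The monomial in the minors is torus invariant, so it can be computed from any representative matrix. The logarithmic form has at most a simple pole along $E$. Hence
\begin{equation}\label{johnson}
a_E\geq n(o_J-\overline{o})-\sum_{J'\sim J}(o_J-o_{J'})\qquad\text{for every }J .
\end{equation}
The right-hand side has mean zero over $J$. If $a_E\leq0$, it therefore vanishes for every $J$. This means that $o-\overline{o}$ lies in the eigenspace with eigenvalue $n$ of the Laplacian of the Johnson graph.

The eigenvalues of this Laplacian are $j(n+1-j)$, with multiplicities $\binom nj-\binom n{j-1}$, for $0\leq j\leq\min(k,n-k)$, see \cite[Section 9.1]{BCN}. The value $n$ occurs only for $j=1$, and its eigenspace consists of the functions $I\mapsto\sum_{i\in I}c_i$ with $\sum_ic_i=0$. Absorbing $\overline o$, we obtain $o_I=\sum_{i\in I}c_i$ for some real numbers $c_i$. The minors that are $\pm1$ in our normalization force the $c_i$ to be equal, and then to be zero. Thus every regular function on $X(k,n)$ has nonnegative order along $E$. The valuation $\ord_E$ then has its centre in $X(k,n)$, which is impossible for a boundary component.
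\end{proof}

For $\Omega\subset\cX$, let $\cN(B,\Omega)$ be the number of classes of modules with height at most $B$ and shape in $\Omega$.

\begin{proposition}\label{compact}
If $\Omega\subset\cX$ is relatively compact and its boundary has measure zero, then $\cN(B,\Omega)=c_{K,k}\,\nu(\Omega)B+o(B)$.
\end{proposition}

\begin{proof}
\textbf{(1)} Put $\zeta_*:=\zeta(2)\cdots\zeta(k)$. A sublattice of $\Z^n$ of rank $k$ with nonzero first minor is $\{(v,vx);\ v\in\Gamma\}$, where $\Gamma\subset\Z^k$ has finite index $d$ and $x$ is a real matrix with $\Gamma x\subset\Z^{n-k}$. For given $\Gamma$, these $x$ form a group of order $d^{n-k}$ modulo integer matrices. A character, given by an integer matrix, is trivial on this group exactly when its columns lie in $\Gamma$.

By Hermite's normal form, the $\Gamma$ have generating series $\zeta(s)\cdots\zeta(s-k+1)$. So there are $\sim\zeta_*Y^k/k$ of them with $d\leq Y$, and the same normal form shows that only $O(Y^{k-1})$ of these contain a given nonzero vector. By partial summation and Weyl's criterion, the number of sublattices with $d\leq Y$ and $x$ in a fixed box $P$ is $\sim\zeta_*\vol(P)Y^n/n$.

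\smallskip\textbf{(2)} Identify a fractional ideal $\fb$ with $\Z^n$. The matrix of conjugates of its basis has determinant of absolute value $|d_K|^{1/2}\Nm\fb$. For $M\subset\fb$ as in (1), the ratio $\Pi(M)/d$ is a continuous function of $x$. Let $\Omega'\subset G^\circ$ be relatively compact with null boundary. Cut it into small pieces, each lying in a coordinate chart, and apply (1) and the transformation rule for $dx\otimes p_J^n$. This gives
\[
\#\{M\subset\fb;\ \R M\in\Omega',\ \Pi(M)^n\leq B\Nm(\fb)^k\}=\frac{\zeta_*\,\mu(\Omega')}{n\,|d_K|^{k/2}}\,B+o(B).
\]

\textbf{(3)} The group $\OO^\times/\{\pm1\}$ is discrete and cocompact in $T$. With the usual notation, its covolume is
\[
\frac{n\,2^{r_1}(2\pi)^{r_2}\operatorname{Reg}_K}{w_K}=\frac{n\,|d_K|^{1/2}}{h_K}\operatorname{Res}_{s=1}\zeta_K(s).
\]
The factor $n$ arises because a real scalar $t$ has norm $t^n$. Take for $\Omega'$ a fundamental domain for the units above $\Omega$. Then (2) counts modules in $\fb$ up to units. This count, say $\cN_{\fb}(B)$, depends only on the class of $\fb$ and vanishes for $B<1$, so it is $O(B)$ uniformly.

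Let $\fa$ run through representatives of the $h_K$ ideal classes. Each class of modules contains exactly one unit orbit with $\OO M$ among the $\fa$. With $\mu_K$ the M\"obius function, we get
\[
\cN(B,\Omega)=\sum_{\fa}\sum_{\fc\subset\OO}\mu_K(\fc)\,\cN_{\fa\fc}\big(B/\Nm(\fc)^k\big).
\]
Since $k\geq2$, dominated convergence finishes the proof.
\end{proof}

To remove the compactness hypothesis we need the following result.

\begin{theorem}\label{ThmB}
For each $k\geq2$ there is an integer $n_0(k)$ with the following property. If $n\geq n_0(k)$, then for every $\eta>0$ there is a compact set $\Omega\subset\cX$ such that $\cN(B,\cX\smallsetminus\Omega)\leq\eta B$ for all $B>0$.
\end{theorem}

\section{Counting Modules with Degenerate Shape}\label{Section_tail}

We describe a module by a reduced basis, and attach to it a logarithmic covolume $h$ and a number $\sbar\geq0$ measuring how small a typical minor is. There are $O(e^{nh})$ bases of a given size, while the height is about $e^{n(h-\sbar)}$. So we have to save somewhat more than a factor $e^{n\sbar}$. If a noticeable part of $\sbar$ comes from a few very small minors, we count one basis vector at a time. Otherwise we confine all the conjugates at once to small convex bodies.

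In this section $n$ is large \textit{in terms of $k$ only}, and the parameters $\kappa,\beta,m,\Theta,\varepsilon,\delta$ depend only on $k$. The symbols $\E$ and $\Prob$ refer to uniformly chosen subsets of $\{1,\ldots,n\}$ of the indicated size, or to uniformly chosen tuples of distinct indices. The letter $I$ always denotes a $k$-subset, and $A+i$ means $A\cup\{i\}$. The Galois group of the normal closure $L\subset\CC$ of $K$ permutes the indices transitively and preserves these distributions.

\subsection{Reduced bases and cells}

Fix an integral ideal $\fa$ in each ideal class. A \textit{type} is a sequence $t$ of positive integers $t_1\leq\cdots\leq t_k$, and we put $h:=t_1+\cdots+t_k$. For $\alpha\in K^k$, let $U$ be the $k\times n$ matrix $(e^{-t_j}\alpha_j^{(i)})$, with columns $u_1,\ldots,u_n\in\CC^k$. An index $i$ is \textit{far} from a subspace if the distance from $u_i$ to it is at least $c_0$, where $c_0=c_0(K)>0$ is provided by Lemma \ref{reduction}.

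\begin{definition}
A basis $\alpha$ of a module $M$ is \textit{admissible of type $t$} if $\OO M$ is one of the $\fa$, the rows of $U$ have length at most $k^{-1/2}$, all $|u_i|\geq c_0$, and at least $n/(2k)$ indices are far from any given proper subspace of $\CC^k$.
\end{definition}

\begin{lemma}\label{reduction}
If $c_0$ is small enough, each class contains a module which has, for some $t$, $\gg e^{t_k-t_1}$ admissible bases of type $t$.
\end{lemma}

\begin{proof}
Take $M$ with $\OO M=\fa$. On the set of $z\in\R_{>0}^n$ with $\prod z_i=1$, the function $\sum_I|p_I|^2\prod_{i\in I}z_i^2$ is proper and strictly convex in $\log z$. Its minimum point $z$ is unique, and hence lies in $K_{\R}$. By Dirichlet's unit theorem, we may multiply $M$ by a unit so that all $z_i\asymp1$.

Let the rows of $Y$ be an orthonormal basis of $z\,\R M$. At the minimum, $\sum_{I\ni i}|p_I(Y)|^2$ is independent of $i$. By the Cauchy--Binet formula, this says that every column $Y_i$ has $|Y_i|^2=k/n$. A linear form $\xi$ of norm one satisfies $\sum_i|\xi(Y_i)|^2=1$. So $|\xi(Y_i)|^2\geq1/(2n)$ for at least $n/(2k)$ indices.

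Take a Minkowski reduced basis of $M$, with $|\alpha_1|\leq\cdots\leq|\alpha_k|$, and put $t_j=\lceil\log(2\sqrt k\,|\alpha_j|)\rceil$. Replace $\alpha_k$ by $\alpha_k+c\alpha_1$, for any integer $0\leq c\leq|\alpha_k|/|\alpha_1|$. The rows of $U$ have length at most $k^{-1/2}$ and span a parallelepiped of volume $\gg1$. Hence $U=gY\operatorname{diag}(z)^{-1}$ with $g$ and $g^{-1}$ bounded, and all these bases are admissible.
\end{proof}

Let $\alpha$ be admissible, so that $|u_i|\leq1$. Let $\langle A\rangle$ be the span of the $u_a$ with $a\in A$. Whenever the sets involved have at most $k$ elements, we define
\begin{gather*}
\sigma(A):=-\log\Big|\bigwedge_{a\in A}u_a\Big|,\\
\lambda(i|A):=\sigma(A+i)-\sigma(A)=-\log\dist(u_i,\langle A\rangle),\\
\iota(i,a|A):=\lambda(i|A+a)-\lambda(i|A)=\lambda(a|A+i)-\lambda(a|A).
\end{gather*}
These numbers are nonnegative. We have $\sigma(\{i\})=O(1)$, and
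\begin{equation}\label{far}
\iota(i,a|A)=O(1)\qquad\text{if $a$ is far from }\langle A+i\rangle .
\end{equation}
In the submatrix of $U$ with columns in $I$, let $e^{-\ell_j(I)}$ be the distance from the $j$-th row to the span of the preceding rows. Then $\ell_j(I)\geq0$ and $\sum_j\ell_j(I)=\sigma(I)$. We set $\sbar:=\E\,\sigma(I)$ and $R:=\max_I\sigma(I)$. Thus
\begin{equation}\label{height}
\E\log|p_I|=h-\sbar,\qquad H(M)\asymp e^{n(h-\sbar)}.
\end{equation}
If $A_j$ is a random $j$-subset and $i\notin A_j$ a random index, telescoping gives
\begin{equation}\label{chain}
\sbar=\E\,\sigma(A_s)+\sum_{j=s}^{k-1}\E\,\lambda(i|A_j)\qquad\text{for }0\leq s\leq k-1.
\end{equation}

The \textit{profile} of $\alpha$ is the list of the integer parts of all the $\sigma(A)$ and $\ell_j(I)$. A \textit{cell} is the set of admissible bases with given ideal $\fa$, type and profile. All the quantities above vary by $O(1)$ on a cell, so in the following estimate they may be evaluated at any of its elements.

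\begin{proposition}\label{cell}
There is a $\delta>0$ such that every nonempty cell $\cC$ satisfies $\#\cC\ll e^{n(h-\sbar)-\delta R}$.
\end{proposition}

\subsection{Two Diophantine inequalities}

\begin{lemma}\label{roth}
Put $\kappa:=(2k)^{-k}/(480k^2)$, and $\Delta:=\E\,\iota(i,a|A)$ with $\#A=k-2$. Then
\[
\frac{\Delta}{4k}\geq\kappa\sbar-O(1)\qquad\text{and}\qquad h\geq(1+\kappa)\sbar-O(1).
\]
\end{lemma}

\begin{proof}
Let $\Delta_j$ be the mean of $\iota(i,a|A)$ for $\#A=j$. Suppose $j\leq k-3$, and fix $i,a,A$. With probability at least $1/(2k)$, a further index $a'$ is far from $\langle A+i+a\rangle$. Adjoining such an $a'$ to any subset of $A+i+a$ changes $\sigma$ by $O(1)$, so $\iota(i,a|A+a')=\iota(i,a|A)+O(1)$. Since $\iota\geq0$, we get $\Delta_{j+1}\geq\Delta_j/(2k)-O(1)$. As $\E\,\lambda(i|A_j)=\Delta_0+\cdots+\Delta_{j-1}+O(1)$, formula (\ref{chain}) yields
\begin{equation}\label{Delta}
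\sbar\leq(2k)^k\Delta+O(1).
\end{equation}
This implies the first assertion.

Next take an ordered $(k-2)$-set $A$ and four more indices $i_1,\ldots,i_4$. Write $[12]$ for the minor of $(\alpha^{(i)}_j)$ with columns $A,i_1,i_2$, and so on. The nonzero integers $x_1=[12][34]$, $x_2=[13][24]$, $x_3=[14][23]$ of $L$ satisfy $x_1-x_2+x_3=0$. Put $P:=\log\max_l|x_l|$ and $Q:=P-\log\min_l|x_l|$. The two largest $|x_l|$ differ by a factor at most $2$, so $3P\leq\log|x_1x_2x_3|+Q+\log2$. We apply Lemma \ref{subspace} to this line in $\mathbb{P}^2$ and average over the indices. By (\ref{height}),
\[
\E\,Q\leq\tfrac52\,\E\,P+O(1)\leq\tfrac56\big(6(h-\sbar)+\E\,Q\big)+O(1).
\]
Thus $\E\,Q\leq30(h-\sbar)+O(1)$. On the other hand, $Q\geq0$ and
\[
Q\geq\log|x_2/x_1|=\iota(i_1,i_2|A)+\iota(i_3,i_4|A)-\iota(i_1,i_3|A)-\iota(i_2,i_4|A).
\]
Given $A,i_1,i_2$, with probability at least $(4k)^{-2}$ the index $i_3$ is far from $\langle A+i_1\rangle$ and $i_4$ is far from $\langle A+i_2\rangle$. By (\ref{far}), $\E\,Q\geq(4k)^{-2}\Delta-O(1)$. Hence $\Delta\leq480k^2(h-\sbar)+O(1)$, and (\ref{Delta}) gives the second assertion.
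\end{proof}

In the next lemma it is essential that the bound is linear in the size of the subset.

\begin{lemma}\label{maximal}
Let $k\leq N\leq n$, and let $S$ be a random $N$-subset. For each $j$,
\[
\E\max_{I\subset S}\ell_j(I)\leq2k^2Nt_j+O(1).
\]
\end{lemma}

\begin{proof}
Put $h_j:=t_1+\cdots+t_j\leq kt_j$. Let $x$ be the vector of $j\times j$ minors of $(\alpha_l^{(i)})_{l\leq j,\,i\in S}$. It is a nonzero vector of integers of $L$, and it lies on a Grassmannian of dimension at most $kN$. All conjugates of its coordinates have absolute value at most $e^{h_j}$. For $I\subset S$, some coordinate of $x$ with columns in $I$ is nonzero. Therefore
\[
\ell_j(I)\leq\ell_1(I)+\cdots+\ell_j(I)\leq h_j-\log\min_{x_l\neq0}|x_l|.
\]
By Lemma \ref{subspace}, the mean of the right-hand side over the Galois translates of $S$ is
\[
h_j-\mu^-\leq h_j+(kN+\tfrac12)\mu^++O(1)\leq2kNh_j+O(1).\qedhere
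\]
\end{proof}

\subsection{Counting one basis vector at a time}

\begin{lemma}\label{rows}
Let $I_1,\ldots,I_q$ be pairwise disjoint $k$-subsets. For every $j$ and every cell $\cC$,
\[
\#\cC\ll\exp\Big(nh-\min\Big\{\sum_{p=1}^q\ell_j(I_p),\ \frac{nt_j}{2k}\Big\}\Big).
\]
\end{lemma}

\begin{proof}
Choose $0\leq d_p\leq\ell_j(I_p)$ whose sum $d$ is the minimum in the statement. Each $\alpha_l$ with $l\neq j$ has $O(e^{nt_l})$ possible values. Given $\alpha_1,\ldots,\alpha_{j-1}$, choose a complex linear form $\xi_p$ of norm one, involving only the coordinates in $I_p$, which vanishes on these $j-1<k$ vectors. Then $\alpha_j$ lies in a bounded dilate of
\[
\cK':=\{x\in K_{\R};\ |x|\leq e^{t_j},\ |\xi_p(x)|\leq e^{t_j-d_p}\text{ for all }p\}.
\]
Complete the $\xi_p$ to an orthonormal basis of the dual of $\CC^n$. By multilinearity of the determinant, we can replace each of these forms by its real or imaginary part so as to get real forms on $K_{\R}$ with determinant $\gg1$. Hence $\vol(\cK')\ll e^{nt_j-d}$.

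Put $d(i)=d_p$ for $i\in I_p$, and $d(i)=0$ for the other indices. Let $\overline{\imath}$ be the index conjugate to $i$. The body $\cK'$ contains the box $|x^{(i)}|\leq n^{-1}e^{t_j-d(i)-d(\overline{\imath})}$, whose volume is $\gg e^{nt_j-2kd}\geq1$. By Minkowski's theorem, a bounded dilate of this box contains a nonzero element of $\OO$. Lemma \ref{lattice} with $r=1$ now leaves $O(e^{nt_j-d})$ values for $\alpha_j$.
\end{proof}

There are $I$ and $j$ with $\ell_j(I)\geq R/k$, and Lemma \ref{maximal} with $N=n$ gives $\ell_j(I)\leq2k^2nt_j+O(1)$. Lemma \ref{rows} with $q=1$ then shows that
\begin{equation}\label{weak}
\#\cC\ll\exp\big(nh-R/(4k^4)\big).
\end{equation}
In the next two subsections we prove
\begin{equation}\label{strong}
\#\cC\ll\exp\big(nh-(1+\kappa/2)\,n\sbar\big).
\end{equation}
Since $\#\cC\ll e^{nh}$, we may assume that $\sbar$ exceeds any given constant depending on $K$. We fix
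\[
\beta:=\frac{\kappa}{10k},\qquad m:=\Big\lceil\frac{16k^4(2k)^k}{\beta}\Big\rceil,\qquad\Theta:=2k(2km^2)^k,\qquad\varepsilon:=\frac{\beta}{4k\Theta}.
\]
For $\alpha\in\cC$ we put $\tau:=\Theta\sbar$ and $\cH:=\{I;\ \sigma(I)>\tau\}$.

\subsection{Case $\E(\sigma1_{\cH})\geq\beta\sbar$}

\begin{proposition}\label{sparse}
If $\E(\sigma1_{\cH})\geq\beta\sbar$ for some $\alpha\in\cC$, then (\ref{strong}) holds.
\end{proposition}

\begin{proof}
\textbf{(1)} We claim that each index $i$ belongs to at most $m^{-2}\binom{n-1}{k-1}$ members of $\cH$. Suppose not. For $I=\{i,a_1,\ldots,a_{k-1}\}$ we have
\[
\sigma(I)=\sigma(\{i\})+\sum_{l=1}^{k-1}\lambda\big(a_l\,|\,\{i,a_1,\ldots,a_{l-1}\}\big),
\]
and $\sigma(\{i\})\leq\tau/k$ because $\sbar$ is large. So there are $l$ and $a_1,\ldots,a_{l-1}$ such that the $l$-th term of the sum exceeds $\tau/k$ for at least $(n-k)/(km^2)$ choices of $a_l$. The corresponding columns lie within $e^{-\tau/k}$ of a proper subspace. Any $k$ of them thus have $\sigma\geq\tau/k-O(1)$. For large $n$, such $k$-subsets form a proportion at least $(2km^2)^{-k}$ of all $k$-subsets. This gives $\sbar\geq2\sbar-O(1)$, a contradiction. The claim also implies $\Prob(I\in\cH)\leq m^{-2}$.

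\smallskip\textbf{(2)} Choose $j$ such that $f:=\ell_j1_{\cH}$ has $\E f\geq\beta\sbar/k$. Go through $\cH$ in decreasing order of $f$, keeping a set if it is disjoint from those already kept. Let $I_1,\ldots,I_q$ be the sets kept, and for $y>0$ let $q(y)$ be the number of them with $f>y$. Every $I$ with $f(I)>y$ meets one of these $q(y)$ sets. By (1),
\[
\Prob(f>y)\leq k\,q(y)\,m^{-2}\cdot\frac kn .
\]
Integrating over $y$, we obtain
\begin{equation}\label{matching}
\sum_p\ell_j(I_p)\geq\frac{m^2n}{k^2}\,\E f .
\end{equation}

\textbf{(3)} Let $S$ be a random $m$-subset, and let $Y$ be the number of $I\subset S$ with $f(I)>y$. Then $\E Y\geq(m/k)^k\,\Prob(f>y)$. Condition on $S$ containing a given such $I$. At most $2^km^{k-2}$ of the $k$-subsets of $S$ share two or more elements with $I$. There are at most $km^{k-1}+m^k$ others, and by (1) each lies in $\cH$ with probability at most $2m^{-2}$, for large $n$. Hence $\E(Y^2)\leq2^{k+1}m^{k-2}\,\E Y$. The Cauchy--Schwarz inequality gives
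\[
\Prob(Y>0)\geq\frac{m^2}{2(2k)^k}\,\Prob(f>y).
\]
We integrate over $y$ and apply Lemma \ref{maximal} with $N=m$. This yields
\begin{equation}\label{room}
\frac{nt_j}{2k}\geq\frac{mn}{8k^3(2k)^k}\,\E f-O(1).
\end{equation}
By the choice of $m$, the right-hand sides of (\ref{matching}) and (\ref{room}) are at least $2n\sbar-O(1)$. Lemma \ref{rows} gives $\#\cC\ll e^{nh-2n\sbar}$.
\end{proof}

\subsection{Case $\E(\sigma1_{\cH})<\beta\sbar$}

\begin{proposition}\label{dense}
If $\E(\sigma1_{\cH})<\beta\sbar$ for all $\alpha\in\cC$, then (\ref{strong}) holds.
\end{proposition}

\begin{proof}
\textbf{(1)} We first attach convex bodies to each $\alpha\in\cC$. For $\#A\leq k-1$, put $\lambda_\tau(i|A):=\min\{\tau,\lambda(i|A)\}$, with value $\tau$ if $i\in A$. For a family $\cJ$ of such sets $A$, define
\[
E_i:=\{z\in\CC^k;\ |z|\leq1,\ \dist(z,\langle A\rangle)\leq e^{-\lambda_\tau(i|A)}\text{ for all }A\in\cJ\}.
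\]
Call a pair $(i,A)$ \textit{bad} if some $z\in E_i$ has $\dist(z,\langle A\rangle)>e^{\beta\sbar-\lambda_\tau(i|A)}$. Start with $\cJ=\emptyset$. As long as some $A$ belongs to more than $\varepsilon n$ bad pairs, add it to $\cJ$.

If a real linear form takes the value $\rho$ on a symmetric convex body in $\R^{2k}$, the part of the body where its absolute value is at most $\rho'$ has relative volume at most $2k\rho'/\rho$. Indeed, the central section is the largest one, and the body contains a double cone over it. So adding $A$ multiplies $\vol(E_i)$ by at most $2ke^{-\beta\sbar}\leq e^{-\beta\sbar/2}$ for each bad pair $(i,A)$. But $E_i$ always contains the ball of radius $e^{-\tau}$, so $\sum_i\log\vol(E_i)$ can decrease by at most $2kn\tau$ in total. The process therefore stops with $\#\cJ\leq4k\Theta/(\varepsilon\beta)$, and then
\begin{equation}\label{fewbad}
\text{every $A$ belongs to at most $\varepsilon n$ bad pairs.}
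\end{equation}

\textbf{(2)} Divide $\cC$ into $O(1)$ parts according to $\cJ$. Subdivide these so that, for each $A\in\cJ$, the orthogonal projection onto $\langle A\rangle$ varies by $O(e^{-\tau})$ on each part. The Grassmannians of $\CC^k$ have real dimension less than $k^2$. For large $n$, the number of parts is thus
\begin{equation}\label{parts}
\ll e^{k^2\tau\cdot4k\Theta/(\varepsilon\beta)}\leq e^{\beta n\sbar}.
\end{equation}
Fix a part $\cC'$ and an element $\alpha\in\cC'$, to which $E_i$, $u_i$, $\sigma$, $\lambda$ refer from now on. For every $\alpha'\in\cC'$, the column $u_i(\alpha')$ lies in a bounded dilate of $E_i$. Since $4k\beta+\beta\leq\kappa/2$, it suffices by (\ref{parts}) to show that
\begin{equation}\label{goal}
\#\cC'\ll\exp\big(nh-(1+\kappa-4k\beta)\,n\sbar\big).
\end{equation}

Let $W\subset K^k$ be the $K$-span of $\cC'$, and let $r$ be its dimension. If $r=1$, each element of $\cC'$ is $x\alpha$ with $x\in K^\times$. Both generate $\fa$, so $x$ is a unit, and $|x^{(i)}|\leq1/c_0$ for all $i$. Hence $\#\cC'=O(1)$, and (\ref{goal}) follows from the second inequality of Lemma \ref{roth}. We now assume $r\geq2$, and put $s:=k-r\leq k-2$.

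\smallskip\textbf{(3)} By Steinitz's theorem, $W$ has a basis $w_1,\ldots,w_r\in\OO^k$ in which the elements of $W\cap\OO^k$ have coordinates with a common denominator $O(1)$. Put $\widetilde w_l^{(i)}:=\operatorname{diag}(e^{-t_j})\,w_l^{(i)}$ and
\[
B_i:=\Big\{y\in\CC^r;\ \sum_ly_l\widetilde w_l^{(i)}\in E_i\Big\}.
\]
Let $D_i$ be the largest absolute value of a determinant of $r$ vectors of $B_i$. The body $\cK:=\{y\in K_{\R}^r;\ y^{(i)}\in B_i\text{ for all }i\}$ is a product over the infinite places. Expressing its points in terms of $r$ points of maximal determinant, we see that a real place has volume $O(D_i)$ and a complex place has volume $O(D_iD_{\overline{\imath}})$. After clearing denominators, the coordinate vectors of the elements of $\cC'$ lie in a bounded dilate of $\cK$, and $r$ of them are independent over $K$. Lemma \ref{lattice} gives
\begin{equation}\label{volume}
\#\cC'\ll D_1\cdots D_n .
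\end{equation}

\textbf{(4)} For distinct indices $i,a_1,\ldots,a_s$, put
\begin{align*}
q&:=\det\big(w_1^{(i)},\ldots,w_r^{(i)},\alpha^{(a_1)},\ldots,\alpha^{(a_s)}\big),\\
\Phi&:=-\log\max_{z_1,\ldots,z_r\in E_i}|\det(z_1,\ldots,z_r,u_{a_1},\ldots,u_{a_s})|\geq0 .
\end{align*}
Taking the $z_l$ in the span of the $\widetilde w_l^{(i)}$ shows that $D_i\,|q|\,e^{-h}\leq e^{-\Phi}$. The numbers $q$ are algebraic integers, permuted by the Galois group. So the product of the nonzero ones has absolute value at least $1$. By transitivity, every $i$ occurs as first index in the same number of tuples with $q\neq0$. Averaging over these tuples, we deduce from (\ref{volume}) that
\begin{equation}\label{liouville}
\log\#\cC'\leq nh-n\,\E(\Phi\,1_{q\neq0})+O(1).
\end{equation}
Such tuples do exist. A proper subspace of $\CC^k$ contains at most $k-1$ of the vectors $\alpha^{(a)}$, so choosing $a_1,\ldots,a_s$ successively gives
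\begin{equation}\label{qzero}
\Prob(q=0)\leq k^2/(n-k)\leq k\varepsilon .
\end{equation}

\textbf{(5)} It remains to estimate the mean in (\ref{liouville}). Choose distinct random indices $i,a_1,\ldots,a_{k-2},a,a'$. Put $A_j:=\{a_1,\ldots,a_j\}$, $A:=A_{k-2}$, and
\[
\Psi:=\sigma(A_s)+\sum_{j=s}^{k-2}\lambda(i|A_j)+\max\{\lambda(i|A+a),\ \lambda(i|A+a')\}.
\]
Given $i,A,a'$, the index $a$ is far from $\langle A+i\rangle$ with probability at least $1/(4k)$. By (\ref{chain}), (\ref{far}) and Lemma \ref{roth},
\begin{equation}\label{Psi}
\begin{aligned}
\E\,\Psi&=\sbar+\E\max\{0,\ \iota(i,a'|A)-\iota(i,a|A)\}\\
&\geq\sbar+\frac{\Delta}{4k}-O(1)\geq(1+\kappa)\sbar-O(1).
\end{aligned}
\end{equation}

Put $\sigma^*:=\max\{\sigma(A+a+i),\sigma(A+a'+i)\}$. Then $\Psi\leq k\sigma^*$, because the first two terms of $\Psi$ add up to $\sigma(A_s+i)$. Let $\mathcal{B}$ be the event that $q=0$, or that one of the at most $k+1$ pairs occurring as arguments of $\lambda$ in $\Psi$ is bad. By (\ref{fewbad}) and (\ref{qzero}),
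\[
\Prob(\mathcal{B})\leq k\varepsilon+2(k+1)\varepsilon\leq\beta/\Theta .
\]
Let $\mathcal{G}$ be the event that $\mathcal{B}$ fails and $\sigma^*\leq\tau$. The hypothesis of the proposition gives
\begin{equation}\label{loss}
\E\big(\Psi\,(1-1_{\mathcal{G}})\big)\leq k\,\E(\sigma^*1_{\sigma^*>\tau})+k\tau\,\Prob(\mathcal{B})\leq3k\beta\sbar .
\end{equation}

Suppose that $\mathcal{G}$ holds. Let $A_{k-1}$ be whichever of $A+a$ and $A+a'$ attains the maximum in $\Psi$. Take orthonormal coordinates on $\CC^k$ adapted to the flag $\langle A_1\rangle\subset\cdots\subset\langle A_{k-1}\rangle$. For $s\leq j\leq k-1$, the pair $(i,A_j)$ is not bad and $\lambda(i|A_j)\leq\tau$. So the $(j+1)$-th coordinate of any $z\in E_i$ has absolute value at most
\[
\dist(z,\langle A_j\rangle)\leq e^{\beta\sbar-\lambda(i|A_j)}.
\]
In absolute value, the determinant defining $\Phi$ is $e^{-\sigma(A_s)}$ times the determinant of the last $r$ coordinates of $z_1,\ldots,z_r$. Hence $\Phi\geq\Psi-k\beta\sbar-\log k!$ on $\mathcal{G}$. With (\ref{Psi}) and (\ref{loss}), this gives
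\[
\E(\Phi\,1_{q\neq0})\geq\E(\Phi\,1_{\mathcal{G}})\geq(1+\kappa-4k\beta)\sbar-O(1).
\]
Now (\ref{goal}) follows from (\ref{liouville}).
\end{proof}

\subsection{Proof of Proposition \ref{cell} and of Theorem \ref{ThmB}}

Propositions \ref{sparse} and \ref{dense} establish (\ref{strong}) for every cell. The geometric mean of (\ref{strong}) and (\ref{weak}), with weights $2/(2+\kappa)$ and $\kappa/(2+\kappa)$, is Proposition \ref{cell} with $\delta=\kappa/(4k^4(2+\kappa))$.

For a positive integer $R_0$, let $\Omega\subset\cX$ be the image of the compact subset of $G^\circ$ where $\max_I|p_I|\leq e^{R_0}\min_I|p_I|$. If the shape of a module is not in $\Omega$, all its admissible bases have $R>R_0$. By Lemma \ref{reduction}, Proposition \ref{cell} and (\ref{height}),
\[
\cN(B,\cX\smallsetminus\Omega)\ll\sum e^{t_1-t_k}\,e^{n(h-\sbar)-\delta R},
\]
where the sum runs over the nonempty cells with $\lfloor R\rfloor\geq R_0$ and $e^{n(h-\sbar)}\ll B$.

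Fix the profile, which determines $\sbar$ and $R$ to within $1$. For given $h$, the sum of $e^{t_1-t_k}$ over the types is $O(1)$. The sum over $h$ is then geometric, and the profile contributes $O(Be^{-\delta R})$. There are $(\rho+1)^{O(1)}$ profiles with $\lfloor R\rfloor=\rho$, since all entries of such a profile lie in $[0,\rho]$. Therefore
\[
\cN(B,\cX\smallsetminus\Omega)\ll B\sum_{\rho\geq R_0}(\rho+1)^{O(1)}e^{-\delta\rho}.
\]
Taking $R_0$ large proves Theorem \ref{ThmB}.\qed

\begin{remark}
We have $m=k^{O(k)}$, while $\Theta$ and $1/\varepsilon$ are $k^{O(k^2)}$. Every lower bound imposed on $n$ above is polynomial in $k$, $m$, $\Theta$, $1/\beta$ and $1/\varepsilon$. This gives $n_0(k)\leq k^{Ck^2}$.
\end{remark}

\section{Modules of Small Corank}

\begin{proposition}\label{dual}
The conclusion of Theorem \ref{ThmB} also holds if $n\geq n_0(n-k)$.
\end{proposition}

\begin{proof}
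Put $k':=n-k\geq2$, and use primes for the objects attached to rank $k'$. Taking orthogonal complements for the trace form gives a homeomorphism $\Omega\mapsto\Omega^\perp$ from $\cX$ to $\cX'$.

Let $\OO M=\fa$ be one of the fixed ideals, and let $\fa^\vee$ be its trace dual. Put $M_0:=\fa\cap\Q M$ and $d:=[M_0:M]$, and let $M^\perp$ be the orthogonal complement of $M$ in $\fa^\vee$. Extend a basis of $M_0$ to a basis of $\fa$. The last $k'$ vectors of the dual basis span $M^\perp$, and the matrices of conjugates of the two bases are inverse transposes. Jacobi's formula for complementary minors gives
\[
|p_{I^c}(M^\perp)|=\frac{|p_I(M)|}{d\,|d_K|^{1/2}\Nm\fa}.
\]
So $M^\perp$ is a module of rank $k'$. If $\OO M^\perp=\fa^\vee\fc$, then $\fc$ is integral and $H(M^\perp)\leq C\,H(M)\,d^{-n}\Nm(\fc)^{-k'}$, where $C=C(K)$.

The ideals $\fa$, $\fc$ and the class of $M^\perp$ determine $M_0$ up to a unit. Let $a(d)$ be the number of subgroups of index $d$ in $\Z^k$. Then
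\[
\cN(B,\cX\smallsetminus\Omega)\leq h_K\sum_{d,\,\fc}a(d)\,\cN'\big(CBd^{-n}\Nm(\fc)^{-k'},\ \cX'\smallsetminus\Omega^\perp\big).
\]
Both $\sum a(d)d^{-n}$ and $\sum\Nm(\fc)^{-k'}$ converge, so it remains to apply Theorem \ref{ThmB} in rank $k'$.
\end{proof}

\section{The Number of Classes of Norm Forms}

\begin{theorem}\label{ThmC}
Let $K$ be a number field of degree $n\geq5$, and let $2\leq k\leq n-2$.

\noindent(i) If $n\geq n_0(\min(k,n-k))$, then
\[
N_{K,k}(X)\sim\frac{c_{K,k}\,Z_{K,k}}{\#\Aut(K)}\;X^{n/(2b)},\qquad b=\binom nk .
\]
Moreover, $\cN(B,\Omega)=c_{K,k}\,\nu(\Omega)B+o(B)$ for every $\Omega\subset\cX$ whose boundary has measure zero.

\noindent(ii) With no further condition on $n$,
\[
\liminf_{X\rightarrow\infty}\frac{N_{K,k}(X)}{X^{n/(2b)}}\geq\frac{c_{K,k}\,Z_{K,k}}{\#\Aut(K)}.
\]
\end{theorem}

\begin{proof}
Exhaust $\cX$ by compact sets with null boundary. The assertion on $\cN(B,\Omega)$ then follows from Theorem \ref{ThmA} and Proposition \ref{compact}, together with Theorem \ref{ThmB} or Proposition \ref{dual}.

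Every primitive norm form with nonzero discriminant is $\pm F_M$ for some basis $\alpha$ of a module $M$. The $n$ vectors $\alpha^{(i)}$ are pairwise nonproportional, so the ratios $\alpha_j/\alpha_1$ generate $K$. If $\alpha'$ gives the same form up to sign, then $\alpha'^{(1)}$ is proportional to some $\alpha^{(i)}$. The first and $i$-th embeddings then have the same image, and $\alpha'=x\,\varphi(\alpha)$ with $x\in K^\times$ and $\varphi\in\Aut(K)$. Thus the classes of forms correspond to the orbits of $\Aut(K)$ on the classes of modules.

An automorphism $\varphi\neq1$ acts on $\cX$ through a permutation $\pi\neq1$ of the indices. Choose $I$ with $\pi I\neq I$. Since $n\geq5$, there is a $k$-subset $I'\neq\pi I$ such that $A:=I\cap I'$ has $k-2$ elements. Write $I=A+i_1+i_2$ and $I'=A+i_3+i_4$, and consider the function
\[
\frac{p_I\,p_{I'}}{p_{A+i_1+i_3}\;p_{A+i_2+i_4}}
\]
on $X(k,n)$. Distinct minors are nonassociate irreducible polynomials, so this function is not invariant under $\pi$. The fixed points of $\varphi$ in $\cX$ therefore lie in a closed set of measure zero. By Proposition \ref{compact}, only $o(B)$ classes with height at most $B$ and shape in a given compact set have a nontrivial stabilizer.

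Finally, take $B=X^{n/(2b)}$, as in (\ref{DH}). Letting the compact set grow proves (ii). Under the hypothesis of (i), at most $\eta B$ classes lie outside a suitable compact set, for any given $\eta>0$. This gives the matching upper bound.
\end{proof}

\begin{remark}
Multiplying a form by an integer $c$ multiplies $|D|^{n/(2b)}$ by $|c|^k$. So including imprimitive forms multiplies the constant by $\zeta(k)$. An irreducible decomposable form of degree $n$ is a norm form over a field of degree $n$, which is unique up to isomorphism and embeds in the splitting field. Summing (\ref{main}) over finitely many fields thus counts the irreducible decomposable forms of degree $n$ with a given splitting field and $0<|D(F)|\leq X$.
\end{remark}

\subsection{Example}

The constant can be checked in the boundary case $k=2$, $n=3$. Here $\cX$ is a point of mass one, and the proof of Proposition \ref{compact} still applies. For a noncyclic cubic field, it gives
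\[
\sim\frac{\zeta(2)\operatorname{Res}_{s=1}\zeta_K(s)}{\zeta_K(2)}\;Y
\]
classes of primitive binary cubic forms of discriminant $c^2d_K$ with $c\leq Y$. This agrees with the residue at $s=1$ of their known generating series $\zeta_K(s)\zeta(3s-1)/\zeta_K(2s)$, see \cite{DW}.

\end{document}
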